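\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cBH}{\mathcal B(\mathcal H)}
\newcommand{\cBX}{\mathcal B(\mathcal X)}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Factors prescribed up to similarity]
{Apart from low-degree cases, the factors of an operator can be prescribed up to
similarity if and only if they can be prescribed up to equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

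\begin{abstract}
Let $A$ and $B$ be operators on a separable infinite-dimensional complex Hilbert
space that are not polynomially compact, and let $T$ be an operator such that
$T^2-\lambda T$ is compact for no scalar $\lambda$. We prove that $T$ is a product
of an operator similar to $A$ and an operator similar to $B$ if and only if
$T=G_0AG_1BG_2$ with $G_0,G_1,G_2$ invertible. None of $A$, $B$, $T$ has to be
invertible or to have closed range. The theorem extends to any number of factors
and to polynomially compact factors of degree at least $18$, and it has a version
for $\ell_p$, $c_0$ and $L_p$. We deduce infinite-dimensional analogues of the
theorems of Sourour and of Sourour and Tang on factors with prescribed spectra. We
also show that every invertible operator on any of these spaces is a product of
three unipotent operators, and that three is the least possible number.
\end{abstract}

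\maketitle

\section{Introduction}

In this paper $\cH$ stands for a separable infinite-dimensional Hilbert space over
$\CC$, and $\cBH$ for the algebra of bounded linear operators on it. Operators $S$
and $S'$ are \emph{similar}, $S\sim S'$, if $S'=GSG^{-1}$, and \emph{equivalent},
$S\approx S'$, if $S'=GSG'$, where $G$ and $G'$ are isomorphisms between the
relevant spaces. Equivalence is by far the coarser relation. It retains only the
dimension of the kernel and the range up to a unitary transformation \cite{FW71}.
In particular, all invertible operators are equivalent.

The \emph{degree} $d(S)$ is the least degree of a monic polynomial $p$ for which
$p(S)$ is compact, and $d(S)=\infty$ if there is no such polynomial. Operators of
degree one are called \emph{thin}. We say that $T$ is \emph{exceptional} if
$T^2-\lambda T$ is compact for some $\lambda\in\CC$. Thus $T$ is non-exceptional
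precisely when $d(T)\ge3$, or when $d(T)=2$ and $T$ is Fredholm. An invertible
operator is exceptional only if it is thin.

Many of the problems in Wu's survey \cite{Wu89} ask for the products of operators
from a class that is invariant under similarity. For quasi-nilpotent operators the
problem was raised by Fong and Sourour \cite{FS84} and solved by Drnov\v{s}ek,
M\"uller and Novak \cite{DMN06}.

\begin{theorem}\label{dmn}
The products of two quasi-nilpotent operators on $\cH$ are exactly the operators
that are not semi-Fredholm. The products of two nilpotent operators are exactly the
operators $T$ with $\dim\ker T=\dim\ker T^*=\infty$.
\end{theorem}

For matrices one can prescribe much more, as was shown by Sourour \cite{So86} and by
Sourour and Tang \cite{ST92}.

\begin{theorem}\label{sourour}
A non-scalar invertible complex matrix is a product of two matrices with any
prescribed eigenvalues that have the correct product. A singular matrix, other than
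a non-zero nilpotent $2\times2$ matrix, is a product of two matrices with any
prescribed eigenvalues among which the number of zeros is at least its nullity.
\end{theorem}

Behind both theorems lies one question. \emph{Given $A$ and $B$, which operators are
products of an operator similar to $A$ and an operator similar to $B$?} For cyclic
invertible matrices it was studied by Lev \cite{Le94}. In infinite dimensions the
closest results known to us are the following. Fong and Sourour \cite{FS03} proved
that the similarity orbit of an invertible operator that is not thin generates, as
a semigroup, all invertible operators. Davidson and Marcoux \cite{DM04} proved that
the sums of two operators similar to $A$ are dense in $\cBH$ if $d(A)=\infty$. There
are also results for special pairs. For instance, every strict contraction equals
$V^*W$ for some unilateral shifts $V$ and $W$ of infinite multiplicity \cite{Ao26}.

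One necessary condition is immediate.

\begin{proposition}\label{necessary}
If $T=A'B'$ with $A'\sim A$ and $B'\sim B$, then $T=G_0AG_1BG_2$ for some invertible
operators $G_0,G_1,G_2$.
\end{proposition}

Our main result, Theorem \ref{main}, says that this condition is also sufficient
whenever $d(A)\ge18$, $d(B)\ge18$ and $T$ is not exceptional. For such operators the
question therefore depends on kernels and ranges alone, and no other similarity
invariant plays any role.

In Section 2 we bring $A$, $B$ and $T$ to block matrices that are monomial up to a
triangular factor. In Section 3 the three monomial parts are fitted together
exactly. The triangular factors are then made small by three different diagonal
similarities, and a contraction argument removes them. Section 4 deals with
invertible operators and Section 5 with singular ones. There we obtain analogues of
Theorem \ref{sourour}, which contain Theorem \ref{dmn} for non-exceptional
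operators.

Several ingredients are borrowed. The case $n=2$ of Proposition \ref{chain} is the
basic step in the commutator theorems of \cite{BP65} and \cite{DJS13}. Triangular
factorization with a prescribed corner is the method of \cite{So86}. The devices in
Lemma \ref{comm} are well known (see \cite{BP66} for part (a)), and Lemma
\ref{perturb} rests on the usual proof of Graves' open mapping theorem \cite{Gr50}.

\section{Matrix forms of operators}

The proofs need very little of the geometry of $\cH$. We therefore work in the
setting of Dosev and Johnson \cite{DJ10}, and let $\cX$ be a non-zero complex Banach
space with the following two properties.
\begin{enumerate}
\item[(i)] $\cX$ is isomorphic to $\ell_p(\cX)$ for some $1\le p\le\infty$, or to
$c_0(\cX)$.
\item[(ii)] The set $\cM$ of all $S\in\cBX$ such that $VSU\ne I$ for all
$U,V\in\cBX$ is closed under addition.
\end{enumerate}
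Then $\cM$ is the largest proper ideal of $\cBX$, and it is closed. The spaces
$\cH$, $c_0$, $\ell_p$ $(1\le p\le\infty)$ and $L_p[0,1]$ $(1\le p<\infty)$ have
both properties; see \cite[Section 1]{DJS13}. For $\cH$, $c_0$ and $\ell_p$ with
$p<\infty$, the ideal $\cM$ consists of the compact operators.

Degrees and thin operators are now defined with $\cM$ in place of the compact
operators. We call $T\in\cBX$ \emph{admissible} if $d(T)\ge3$, or if $d(T)=2$, $T$
is Fredholm and $\cX$ is $c_0$ or $\ell_p$ with $p<\infty$. On $\cH=\ell_2$,
admissible means non-exceptional. Since $\cX^n$ is isomorphic to $\cX$, we regard
square matrices over $\cBX$ as operators on $\cX$. The nilpotent Jordan block of
size $n$ is denoted by $J_n$.

\begin{lemma}\label{basic}
The following assertions hold.
\begin{enumerate}
\item[(a)] A complemented subspace of $\cX$ that contains a complemented copy of
$\cX$ is isomorphic to $\cX$.
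\item[(b)] If $S\notin\cM$, then $S\approx S\oplus I$.
\item[(c)] If $PCQ\in\cM$ for all $P,Q\in\cBX$ with $PQ=0$, then $C$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (i) by Pe\l czy\'nski's decomposition method \cite{Pe60}.

For (b), let $VSU=I$. Then $\cX=\ran U\oplus\ker VS=\ran SU\oplus\ker V$. The
operator $S$ maps $\ran U$ isomorphically onto $\ran SU$, and it maps $\ker VS$ into
$\ker V$. Hence $S\approx I\oplus S_1$ for some $S_1$, and it remains to note that
$I\approx I\oplus I$.

In (c), both $EC(I-E)$ and $(I-E)CE$ lie in $\cM$ for each idempotent $E$, so $C$
commutes with $E$ modulo $\cM$. The idempotents generate the algebra $\cBX$, because
$\cX$ is isomorphic to $\cX^2$. Thus $C+\cM$ is central in the simple Banach algebra
$\cBX/\cM$, whose centre is $\CC$ by the Gelfand--Mazur theorem.
\end{proof}

A pair $(U,V)$ in $\cBX$ is called an \emph{$n$-chain} for $S$ if $VS^jU=0$ for
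$0\le j\le n-2$ and $VS^{n-1}U=I$.

\begin{proposition}\label{chain}
If $d(S)\ge n$, then $S$ has an $n$-chain. Moreover, $S$ is similar to an operator
on $\cX^{n+1}$ that maps the $j$-th summand identically onto the $(j+1)$-st for
$1\le j\le n-1$.
\end{proposition}

\begin{proof}
Let $(U,V)$ be an $n$-chain. The matrix $(VS^{i+j}U)_{i,j=0}^{n-1}$ has identities
on the anti-diagonal and zeros above it, so it is invertible. Multiplying the column
$(VS^i)_{i=0}^{n-1}$ by its inverse, we get operators $V_0,\dots,V_{n-1}$ with
$V_iS^jU=\delta_{ij}I$ for $i,j<n$. The idempotent $E=\sum_{i<n}S^iUV_i$ satisfies
$$(I-E)S^jU=0\quad\text{and}\quad VS^j(I-E)=0\qquad(j<n).$$
The range of $E$ is the direct sum of the $n$ copies $\ran S^jU$ of $\cX$, and $S$
maps each of them except the last identically onto the next. Split each copy as
$\cX\oplus\cX$ in the same way, and add the second halves to $\ker E$. By Lemma
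\ref{basic}(a) this gives the required matrix form.

Since $(I,I)$ is a $1$-chain, it remains to prove that $d(S)\le n$ whenever $S$ has
an $n$-chain $(U,V)$ but no $(n+1)$-chain. In that case $V'S^nU'\in\cM$ for every
pair with $V'S^jU'=0$ for all $j<n$. Taking $U'=U$ and $V'=I-E$, we get
$(I-E)S^nU\in\cM$. Taking $U'=UQ$ and $V'=PV_i$ with $PQ=0$, we see from Lemma
\ref{basic}(c) that $V_iS^nU$ is thin for each $i$. Hence $p(S)U\in\cM$ for some
monic polynomial $p$ of degree $n$. The same argument, with the order of all
products reversed, gives a monic polynomial $q$ of degree $n$ with $Vq(S)\in\cM$.

If $p-q$ were non-zero of degree $k<n$, then $VS^{n-1-k}(p-q)(S)U$ would be a
non-zero scalar lying in $\cM$. So $q(S)U\in\cM$. The pair $(U+I-E,V)$ is also an
$n$-chain, and therefore $q(S)(U+I-E)\in\cM$ as well. It follows that $q(S)(I-E)$
and $q(S)E=\sum_iS^iq(S)UV_i$ both belong to $\cM$. Hence $d(S)\le n$.
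\end{proof}

\begin{corollary}\label{corner}
If $C$ is not thin and $m\ge1$, then $C$ is similar to an operator on
$\cX^m\oplus\cX$ of the form
$$\begin{pmatrix}I&0\\ *&I\end{pmatrix}
\begin{pmatrix}I&0\\0&s\end{pmatrix}
\begin{pmatrix}I&*\\0&I\end{pmatrix},\qquad s\notin\cM.$$
\end{corollary}

\begin{proof}
We may assume that $C$ acts on $\cX^3$ and has first column $(0,I,0)$. After
conjugation by the unitriangular matrix with $I$ in position $(1,2)$, the entry
$(1,1)$ equals $I$. Write the first summand as $\cX^m\oplus\cX$, and join its second
piece to the other two summands. The upper left block is now $I$. Its Schur
complement $s$ has the identity of that second piece as a diagonal block, so
$s\notin\cM$.
\end{proof}

The next proposition provides the form that we use for the factors.

\begin{proposition}\label{companion}
If $d(S)>n\ge2$, then $S$ is similar to a companion matrix
\begin{equation}\label{comp}
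\begin{pmatrix}0&&&c_0\\ I&\ddots&&c_1\\ &\ddots&0&\vdots\\ &&I&c_{n-1}\end{pmatrix}
\end{equation}
on $\cX^n$ in which $c_0$ is not thin.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of all $S$ for which there is a $U\in\cBX$ such that the
row $W=(U\ \ SU\ \cdots\ S^{n-1}U)\colon\cX^n\to\cX$ is invertible and the upper
right entry of $W^{-1}SW$ is not thin. We must show that $S\in\mathcal C$. This set
is open, and it is invariant under similarities and under multiplication by non-zero
scalars.

Represent $S$ on $\cX^{n+2}$ as in Proposition \ref{chain}, applied with $n+1$, and
put $D=\diag(t,t^2,\dots,t^{n+1},t^{n+1})$. As $t\to\infty$, the operator
$t^{-1}DSD^{-1}$ tends to $(J_{n+1}\oplus J_1)\otimes I$. This limit is similar to
$F\otimes I$, where $F$ is the direct sum of $2n-1$ blocks $J_{n+1}$ and one block
$J_1$. It is therefore enough to prove that $F\otimes I\in\mathcal C$.

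Put $k=2n+1$. The matrix $F$ has size $nk$ and nullity $k-1$. Hence
$\rank F^j\ge k(n-j)$ for $j\le n$. By Gerstenhaber's theorem
\cite[Section 6.2]{CM93}, a nilpotent matrix $F'$ is a limit of matrices similar to
$F$ if $\rank F'^j\le\rank F^j$ for all $j$. This applies to the direct sum $F'$ of
$k$ blocks $J_n$. For $F'$ there is an $nk\times k$ matrix $u$ such that
$(u\ \ F'u\ \cdots\ F'^{n-1}u)$ is invertible. As this is an open condition, $F$ has
such a matrix too. Thus $F$ is similar to a matrix (\ref{comp}) with $k\times k$
blocks. Here $c_0$ has the same nullity as $F$, so it has rank one and is not a
scalar. Consequently $c_0\otimes I$ is not thin, and $F\otimes I\in\mathcal C$.
\end{proof}

For the product we need a different form.

\begin{proposition}\label{anti}
Let $T$ be admissible and $m\ge1$. Then $T$ is similar to an operator $Z(I+K)$ on
$\cX^{2m+1}$, with summands indexed by $-m,\dots,m$, such that $K$ is strictly upper
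triangular and $Z$ is anti-diagonal. The entry $h_j$ of $Z$ in position $(-j,j)$ is
invertible for $j<m$, and $h_m\notin\cM$.
\end{proposition}

\begin{proof}
We first claim that $T$ is similar to an operator
\begin{equation}\label{three}
N_1\begin{pmatrix}0&0&c\\0&T_0&0\\I&0&0\end{pmatrix}N_2
\end{equation}
on $\cX\oplus\cY\oplus\cX$, where $N_1$ and $N_2$ are upper unitriangular and $T_0$
is invertible. If $d(T)\ge3$, this follows from Proposition \ref{companion} with
$n=2$. In that case $\cY=\{0\}$ and $c$ is not thin.

Suppose that $d(T)=2$, so that $T$ is Fredholm and $\cX$ is $c_0$ or $\ell_p$ with
$p<\infty$. Then $T^2-\alpha T-\beta I$ is compact for some $\alpha$ and some
$\beta\ne0$. By Riesz theory $T=T'\oplus F$, where $T'$ is invertible and $F$ is a
nilpotent operator on $\CC^r$, $r\ge0$. The space on which $T'$ acts is isomorphic
to $\cX$, and $d(T')=2$. Let $(U,V)$ be a $2$-chain for $T'$. The operator
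$T'^{-1}-\beta^{-1}(T'-\alpha I)$ is compact, so $\Theta=VT'^{-1}U$ differs from
$\beta^{-1}I$ by a compact operator. Let $S_+$ and $S_-$ be the forward and backward
shifts on $\cX$. The pair $(US_+^k,S_-^kV)$ is again a $2$-chain, and
$S_-^k\Theta S_+^k\to\beta^{-1}I$ in norm. We may thus assume that $\Theta$ is
invertible.

Choose $\eta\colon\CC^r\to\cX$ and $\zeta\colon\cX\to\CC^r$ with
$\zeta\Theta^{-1}\eta=I$, and put
$$\widetilde U=\begin{pmatrix}U\\ \zeta\end{pmatrix},\qquad
\widetilde V=\begin{pmatrix}V-\e\eta\zeta VT'&\ \e\eta\end{pmatrix}.$$
Then $\widetilde V\widetilde U=0$. Fix $\e\ne0$ so small that
$\widetilde VT\widetilde U=I+O(\e)$ is invertible. The operator
$\left(\begin{smallmatrix}T&\widetilde U\\ \widetilde V&0\end{smallmatrix}\right)$ is
invertible as well. Indeed, the Schur complement of $T'$ in it is
$\left(\begin{smallmatrix}F&\zeta\\ \e\eta&-\Theta\end{smallmatrix}\right)$, and the
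Schur complement of $-\Theta$ in the latter is $F+\e I$. Hence $T$ induces an
isomorphism of $\ker\widetilde V$ onto $\cX/\ran\widetilde U$. Since $\widetilde U$
is left invertible, we can write $\ker\widetilde V=\ran\widetilde U\oplus\cY$.
Relative to $\cX=\ran\widetilde U\oplus\cY\oplus\ran T\widetilde U$ we then have
$$T=\begin{pmatrix}0&*&*\\0&T_0&*\\I&*&*\end{pmatrix}$$
with $T_0$ invertible. Gaussian elimination gives (\ref{three}), and $c$ is Fredholm
because $T$ is. This proves the claim.

Next, $c$ is similar to an operator $L\diag(c_1,\dots,c_{m+1})R$ on $\cX^{m+1}$,
where $L$ is lower unitriangular, $R$ is upper unitriangular, $c_1,\dots,c_m$ are
invertible and $c_{m+1}\notin\cM$. If $c$ is not thin, this is Corollary
\ref{corner}. Otherwise we are on $c_0$ or $\ell_p$, and $c-\gamma I$ is compact for
some $\gamma\ne0$. Divide the coordinates into $m+1$ infinite sets, the last of which
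contains a long initial segment. The compression of $c-\gamma I$ to the first $m$
summands then has norm less than $|\gamma|$. So the first $m$ leading principal
blocks of $c$ are invertible, and Gaussian elimination applies. The last pivot is
Fredholm, and hence not compact.

Apply this similarity to both outer summands in (\ref{three}). Write the first as
$\cP_1\oplus\dots\oplus\cP_{m+1}$ and the third as
$\cQ_1\oplus\dots\oplus\cQ_{m+1}$, and arrange all summands in the order
$$\cP_{m+1},\dots,\cP_1,\ \cY,\ \cQ_1,\dots,\cQ_{m+1}.$$
The middle factor of (\ref{three}) equals $(L\oplus I\oplus I)Z_0(I\oplus I\oplus R)$.
Here $Z_0$ maps $\cP_j$ to $\cQ_j$ by $I$, $\cY$ to $\cY$ by $T_0$, and $\cQ_j$ to
$\cP_j$ by $c_j$. In the chosen order both outer factors are upper unitriangular.
Hence $T\sim Z_0N$ with $N$ upper unitriangular. Finally, merge
$\cP_1\oplus\cY\oplus\cQ_1$ into one summand, which is isomorphic to $\cX$ by Lemma
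\ref{basic}(a). Then $N=\Delta(I+K)$ with $\Delta$ diagonal and invertible and $K$
strictly upper triangular, and we take $Z=Z_0\Delta$.
\end{proof}

\section{Products of two similarity orbits}

Two lemmas precede the main theorem. By a commutator we mean an operator
$xyx^{-1}y^{-1}$ with $x$ and $y$ invertible.

\begin{lemma}\label{comm}
The following assertions hold.
\begin{enumerate}
\item[(a)] Every invertible operator on $\cX$ is a product of three commutators.
\item[(b)] There are invertible operators $u,v\in\cBX$ and bounded linear maps
$f_1,f_2$ of $\cBX$ into itself such that, for all $w\in\cBX$,
$$w=\bigl(f_1(w)-uf_1(w)u^{-1}\bigr)+\bigl(f_2(w)-vf_2(w)v^{-1}\bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $s\in\cBX$ is invertible, then $I\oplus s$ is a commutator. To see this, identify
$\cX$ with a space of two-sided $\cX$-valued sequences, and take the commutator of
$\diag(\dots,I,I,s,s,\dots)$ with the bilateral shift.

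Let $G$ be invertible and not thin. By Corollary \ref{corner}, for some invertible
$s$ and every $\rho>0$,
$$G\sim\begin{pmatrix}I&0\\ *&\rho I\end{pmatrix}
\begin{pmatrix}I&*\\0&\rho^{-1}s\end{pmatrix}.$$
For large $\rho$ the two factors are similar to $I\oplus\rho I$ and
$I\oplus\rho^{-1}s$. So $G$ is a product of two commutators. If $G$ is thin, then
$G(I\oplus2I)^{-1}$ is not. This proves (a).

For (b), we may assume that $\cX$ is an $\ell_p$-sum or a $c_0$-sum of countably many
copies of one space. Let $s_1$ and $s_2$ be the isometries that move a sequence to
the odd and to the even places, and let $r_1$ and $r_2$ be their natural left
inverses. The map $\Phi(w)=s_1wr_1+s_2wr_2$ has norm one. With $w'=(2-\Phi)^{-1}w$ we
get
$$w=\sum_{i=1}^2\bigl((w'r_i)s_i-s_i(w'r_i)\bigr).$$
Take $u=2I+s_1$, $v=2I+s_2$, $f_1(w)=w'r_1u$ and $f_2(w)=w'r_2v$.
\end{proof}

For an element $a$ of a unital Banach algebra $\mathcal A$, put
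$\Gamma(a)=\{(x,y)\in\mathcal A^2: xa=ay\}$. The point of the next lemma is that
$\delta$ does not depend on the norms of $a$ and $b$.

\begin{lemma}\label{perturb}
For every $C\ge1$ there is a $\delta>0$ with the following property. Let
$a,b\in\mathcal A$, and suppose that there is a linear map
$\Psi\colon\mathcal A\to\Gamma(a)\times\Gamma(b)$, $\Psi w=(x,y,x',y')$, such that
$y-x+y'-x'=w$ and all four components have norm at most $C\|w\|$. If $k_1,k_2,k_3$
have norm less than $\delta$, then $ab(1+k_3)$ is a product of an element similar to
$a(1+k_1)$ and an element similar to $b(1+k_2)$.
\end{lemma}

\begin{proof}
For small $x,y,x',y',k_1,k_2$ put
$$G_1=(1+y)(1+k_1)(1+x)^{-1},\qquad G_2=(1+y')(1+k_2)(1+x')^{-1}.$$
Then $G_2G_1=1+(y-x+y'-x')+k_1+k_2+R$, where $R$ is a power series in the six
variables without constant and linear terms. Choose $\rho<1/2$, depending only on
$C$, such that $R$ has Lipschitz constant at most $1/(2C)$ for the maximum norm on
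the set where all six variables have norm at most $\rho$. Let $\delta=\rho/(6C)$.
The map
$$w\mapsto k_3-k_1-k_2-R(\Psi w,k_1,k_2)$$
is a strict contraction of the ball $\|w\|\le\rho/C$ into itself. At its fixed point
we have $G_2G_1=1+k_3$.

Since $(1+x)a=a(1+y)$ and $(1+x')b=b(1+y')$, we have
\begin{align*}
G_1a&=(1+y)(1+k_1)a(1+y)^{-1}\sim a(1+k_1),\\
bG_2&=(1+x')b(1+k_2)(1+x')^{-1}\sim b(1+k_2).
\end{align*}
The product $G_1abG_2$ is similar to $abG_2G_1=ab(1+k_3)$, and the assertion
follows.
\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{main}
Let $A,B\in\cBX$ have degree at least $18$, and let $T\in\cBX$ be admissible. Then
$T=A'B'$ for some $A'\sim A$ and $B'\sim B$ if and only if $T=G_0AG_1BG_2$ for some
invertible operators $G_0,G_1,G_2$.
\end{theorem}

\begin{proof}
Only the sufficiency needs a proof. We work with $17\times17$ matrices over $\cBX$.
Let $E_{ij}(w)$ be the matrix with $w$ in position $(i,j)$ and zeros elsewhere. For a
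permutation $\pi$, put $M(\pi;z_i)=\sum_iE_{\pi(i),i}(z_i)$.

\smallskip
\emph{Step 1: the corner entries.}
Apply Proposition \ref{companion} with $n=17$ to $A$ and $B$, and denote the two
entries $c_0$ by $c_A$ and $c_B$. Apply Proposition \ref{anti} with $m=8$ to $T$, and
put $c_T=h_8$. The matrix (\ref{comp}) equals $Z(I+K)$, where $Z$ is obtained from it
by deleting $c_1,\dots,c_{n-1}$, and $K$ has these operators in the first $n-1$
places of its last column and zeros elsewhere. Hence each $S\in\{A,B,T\}$ is
equivalent to $I\oplus c_S$. As $c_S\notin\cM$, Lemma \ref{basic}(b) gives
$S\approx c_S$. The hypothesis therefore yields invertible $g_0,g_1,g_2$ with
\begin{equation}\label{cores}
c_T=g_0c_Ag_1c_Bg_2.
\end{equation}

\smallskip
\emph{Step 2: the monomial parts.}
Let $\pi_A(i)=i+1$ modulo $17$. Let $\pi_T$ fix $17$ and interchange $4k+1$ with
$4k+3$ and $4k+2$ with $4k+4$, for $k=0,1,2,3$. Then $\pi_B=\pi_A^{-1}\pi_T$ is the
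cycle
\begin{equation}\label{cycle}
(17,\ 16,13,14,15,\ 12,9,10,11,\ 8,5,6,7,\ 4,1,2,3).
\end{equation}
Define a bijection $r$ of $\{1,\dots,17\}$ onto $\{-8,\dots,8\}$ by $r(17)=0$ and
$$r(4k+3)=-r(4k+1)=8-2k,\qquad r(4k+4)=-r(4k+2)=7-2k.$$
Note that $r\circ\pi_T=-r$. We shall construct matrices $Z_A=M(\pi_A;\alpha_i)$,
$Z_B=M(\pi_B;\beta_i)$, $Z_T=M(\pi_T;\tau_i)$ and $K_A,K_B,K_T$ with the following
properties.
\begin{enumerate}
\item[(P1)] $Z_AZ_B=Z_T$, and $S\sim Z_S(I+K_S)$ for $S=A,B,T$.
\item[(P2)] $K_A$ is supported on the positions $(i,17)$ with $i\ne17$, $K_B$ on the
positions $(i,3)$ with $i\ne3$, and $K_T$ on the positions $(i,j)$ with $r(i)<r(j)$.
\item[(P3)] $\alpha_i=I$ for $i\ne17$, and $\beta_i$ is invertible for $i\ne3$.
Moreover, $\beta_1=u$ and $\beta_2=v$, with $u$ and $v$ as in Lemma \ref{comm}(b).
\end{enumerate}

For $Z_A$ and $K_A$ we take the matrices of Step 1, so $\alpha_{17}=c_A$. In the form
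of $T$ given by Proposition \ref{anti}, move the summand with index $r(i)$ to the
$i$-th place and renumber the entries $h_j$ accordingly. Now $h_3=c_T$, and the other
$h_i$ are invertible. Conjugate by an invertible matrix $\diag(\theta_i)$, to be
chosen below. This gives $Z_T$ and $K_T$, with
$$\tau_i=\theta_{\pi_T(i)}h_i\theta_i^{-1}.$$
Take
$$\theta_1=g_0^{-1},\quad \theta_3=u\theta_1h_1^{-1},\quad \theta_2=I,\quad
\theta_4=vh_2^{-1},\quad \theta_{17}=I.$$
Then $\tau_1=u$ and $\tau_2=v$. By (\ref{cores}) we also have $\tau_3=c_A\beta_3$,
where $\beta_3=g_1c_Bg_2\theta_3^{-1}$. Put $\beta_i=\tau_i$ for $i\ne3$. Since
$\pi_B(i)=17$ only for $i=3$, we obtain $Z_AZ_B=Z_T$.

For $k=1,2,3$ let $x_k$ and $y_k$ be invertible operators, and take
$$\theta_{4k+1}=\theta_{4k+2}=I,\qquad\theta_{4k+3}=x_kh_{4k+1}^{-1},\qquad
\theta_{4k+4}=y_kh_{4k+2}^{-1}.$$
With $p_k=h_{4k+3}h_{4k+1}$ and $q_k=h_{4k+4}h_{4k+2}$, we get
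\begin{align*}
\Pi_k:=\tau_{4k+3}\tau_{4k+2}\tau_{4k+1}\tau_{4k+4}
&=(p_kx_k^{-1})\,y_k\,x_k\,(q_ky_k^{-1})\\
&=p_kq_k\cdot(x_kq_k)^{-1}y_k(x_kq_k)y_k^{-1}.
\end{align*}
Thus $\Pi_k$ is a fixed invertible operator times an arbitrary commutator. The
product of the $\beta_i$ along (\ref{cycle}), from $17$ to $3$, is
$$\Pi=\tau_2\tau_1\tau_4\,\Pi_1\Pi_2\Pi_3\,\tau_{17}.$$
The set of commutators is invariant under similarity. So, by Lemma \ref{comm}(a),
$\Pi$ can be made equal to any invertible operator. Choose the $x_k$ and $y_k$ so
that $\Pi=\theta_3g_2^{-1}g_1^{-1}$. Then $\beta_3=g_1c_Bg_1^{-1}\Pi^{-1}$.

Now move the summands of the companion matrix of $B$ to the places listed in
(\ref{cycle}), in that order. Conjugate by $\diag(\Delta_i)$, where $\Delta_{17}=g_1$
and $\Delta_{\pi_B(i)}=\beta_i\Delta_i$ for $i\ne3$. The monomial part acquires the
entry $\beta_i$ in each column $i\ne3$. In column $3$ it acquires
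$\Delta_{17}c_B\Delta_3^{-1}=g_1c_B(\Pi g_1)^{-1}=\beta_3$. Hence
$B\sim Z_B(I+K_B)$ with $K_B$ as in (P2), and the construction is finished.

\smallskip
\emph{Step 3: rescaling.}
Let $n(i)\in\{0,\dots,16\}$ be the number of steps from $17$ to $i$ in
(\ref{cycle}). Define $\psi(17)=0$ and, for $k=0,1,2,3$,
$$\psi(4k+1)=2k-7,\quad\psi(4k+2)=1,\quad\psi(4k+3)=8-2k,\quad\psi(4k+4)=0.$$
Then $\psi(\pi_B(i))-\psi(i)=-r(i)$ for all $i$. Put
$$\varphi_A(i)=i,\qquad\varphi_B(i)=20\psi(i)-n(i),\qquad\varphi_T(i)=10r(i).$$
For $t\ge1$ and $S=A,B,T$, let $Z_S(t)$ and $K_S(t)$ be the conjugates of $Z_S$ and
$K_S$ by $\diag(t^{\varphi_S(i)})$. The entry in position $(i,j)$ is thereby
multiplied by $t^{\varphi_S(i)-\varphi_S(j)}$. So the $i$-th columns of $Z_A$, $Z_B$
and $Z_T$ are multiplied by $t^{a_i}$, $t^{b_i}$ and $t^{-20r(i)}$, where
$$a_i=1\ \ (i\ne17),\quad a_{17}=-16,\qquad
b_i=-20r(i)-1\ \ (i\ne3),\quad b_3=-144.$$
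Since $a_{\pi_B(i)}+b_i=-20r(i)$ for every $i$, we still have
\begin{equation}\label{scaled}
Z_A(t)Z_B(t)=Z_T(t),\qquad S\sim Z_S(t)(I+K_S(t))\quad(S=A,B,T).
\end{equation}
We have $\varphi_B(3)=144$, while $\varphi_B(i)\le120$ for $i\ne3$. Together with
(P2), this shows that $K_A(t)$, $K_B(t)$ and $K_T(t)$ tend to $0$ as $t\to\infty$. We
also note that $b_i\ge-141>b_3$ for $i\ne3$.

\smallskip
\emph{Step 4: removing the errors.}
We show that, for all large $t$, the hypothesis of Lemma \ref{perturb} holds for
$a=Z_A(t)$ and $b=Z_B(t)$ with a constant $C$ independent of $t$.

The pair $(x,y)=(E_{\pi(i),\pi(j)}(w'),E_{ij}(w))$ belongs to $\Gamma(M(\pi;z_i))$
whenever $w'z_j=z_iw$. Using (P3), we obtain four families of such pairs.
\begin{enumerate}
\item[(1)] For $Z_A(t)$ and $i,j\le16$, take $w'=w$. Then
$y-x=E_{ij}(w)-E_{i+1,j+1}(w)$.
\item[(2)] For $Z_A(t)$, $i=17$ and $j\le16$, take $w'=t^{-17}c_Aw$. Then $y-x$ tends
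to $E_{17,j}(w)$.
\item[(3)] For $Z_B(t)$, $i\ne3$ and $j=3$, take
$w=t^{b_3-b_i}\beta_i^{-1}w'\beta_3$. Then $y-x$ tends to $-E_{\pi_B(i),17}(w')$, and
$\pi_B(i)$ runs through $1,\dots,16$.
\item[(4)] For $Z_B(t)$ and $i=j\in\{1,2\}$, take $w'=\beta_iw\beta_i^{-1}$. Then
$y-x=E_{ii}(w)-E_{i+1,i+1}(\beta_iw\beta_i^{-1})$.
\end{enumerate}
Each pair depends linearly on one free parameter in $\cBX$, namely $w'$ in (3) and
$w$ in the other cases. Let $\mathcal W$ be the direct sum of the finitely many
parameter spaces. Adding the pairs, we get linear maps
$$P_t\colon\mathcal W\to\Gamma(Z_A(t))\times\Gamma(Z_B(t))$$
that are bounded uniformly in $t\ge1$. Let $L_t$ be $P_t$ followed by the map
$(x,y,x',y')\mapsto y-x+y'-x'$. Then $L_t$ converges in norm to a map $L$.

The map $L$ has a bounded linear right inverse $Q$. Indeed, by (1) every entry of a
given matrix can be moved down its diagonal to the last row or the last column. By
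(2) and (3), all entries there can be removed except the one in position $(17,17)$.
By (4) and (1), we can produce $E_{17,17}(w-uwu^{-1})$ and $E_{17,17}(w-vwv^{-1})$.
So Lemma \ref{comm}(b) removes the last entry. All these operations are linear and
bounded.

For large $t$ we have $\|L_tQ-\mathrm{id}\|\le1/2$, and $\Psi=P_tQ(L_tQ)^{-1}$ is as
required. Let $\delta$ be given by Lemma \ref{perturb}, and fix $t$ so large that in
addition the three matrices $K_S(t)$ have norm less than $\delta$. By that lemma and
(\ref{scaled}), an operator similar to $T$ is a product of operators similar to $A$
and $B$. Hence so is $T$.
\end{proof}

\begin{corollary}\label{many}
Let $k\ge2$, let $A_1,\dots,A_k\in\cBX$ have degree at least $18$, and let $T$ be
admissible. Then $T=A_1'\cdots A_k'$ for some $A_i'\sim A_i$ if and only if
$T=G_0A_1G_1\cdots A_kG_k$ for some invertible operators $G_i$.
\end{corollary}

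\begin{proof}
We prove the sufficiency by induction, and let $k\ge3$. The operator
$S=A_2G_2\cdots A_kG_k$ is not in $\cM$, because $T$ is not. By Lemma \ref{basic}(b),
$S$ is equivalent to $B=S\oplus\diag((1+1/n)I)_{n\ge1}$, and $d(B)=\infty$. Theorem
\ref{main} gives $T=A_1'B'$ with $A_1'\sim A_1$ and $B'\sim B$. The operator $B'$ is
admissible and equivalent to $S$, so the induction hypothesis applies to it.
\end{proof}

Neither hypothesis of Theorem \ref{main} can be omitted. Some bound on the degrees is
needed, since a product of two involutions is similar to its inverse. We do not claim
that $18$ is the best bound.

To see that some condition on $T$ is needed, let $B$ be the unilateral shift of
infinite multiplicity on $\cH$ and let $A=B^*/2$. Both have infinite degree, and
$I=2AB$. Suppose that $I=A'B'$ with $A'\sim A$ and $B'\sim B$. Since $1$ is an
approximate eigenvalue of $B'$, it is then one of $A'$, which is impossible.
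Likewise, the projection $BB^*=2BA$ is not of the form $B'A'$. Indeed, $B'$ is
injective and $A'$ is surjective, so $(B'A')^2=B'A'$ would force $A'B'=I$. Thus the
theorem can fail both for thin operators and for other exceptional ones. We leave the
case in which $T^2$ is compact undecided.

\section{Case of invertible operators}

For invertible operators the condition in Theorem \ref{main} always holds.

\begin{theorem}\label{invertible}
Let $A,B,C\in\cBX$ be invertible operators of degree at least $18$.
\begin{enumerate}
\item[(a)] Every admissible invertible operator is a product of two operators similar
to $A$ and $B$. On $\cH$, $c_0$ and $\ell_p$ with $p<\infty$, this covers every
invertible operator that is not a scalar plus a compact operator.
\item[(b)] Every invertible operator on $\cX$ is a product of three operators similar
to $A$, $B$ and $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
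Part (a) is a special case of Theorem \ref{main}. For (b), let $T$ be invertible. By
(a), it suffices to find $A''\sim A^{-1}$ with $d(A''T)\ge3$. If $T$ is thin, then
$d(A^{-1}T)=d(A^{-1})=d(A)$, and we take $A''=A^{-1}$.

Suppose that $T$ is not thin. Apply Proposition \ref{chain} with $n=2$, and split
each of the three summands in two. This gives a decomposition
$\cX=\cX_1\oplus\dots\oplus\cX_6$ into copies of $\cX$ such that $T$ maps $\cX_1$
onto $\cX_2$ and $\cX_3$ onto $\cX_4$ identically. Doing the same for $A^{-1}$ and
permuting the summands, we find $A''\sim A^{-1}$ that maps $\cX_2$ onto $\cX_3$ and
$\cX_4$ onto $\cX_5$ identically. Then $A''T$ maps $\cX_1$ onto $\cX_3$ and $\cX_3$
onto $\cX_5$. Hence $d(A''T)\ge3$.
\end{proof}

For orbits of degree at least $18$, part (b) shows that three factors suffice in the
theorem of \cite{FS03}, and that they may be taken from different orbits. An operator
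is \emph{unipotent} if it is the identity plus a nilpotent. Fong and Sourour
\cite{FS86} wrote every invertible operator on $\cH$ as a product of six unipotent
operators of order two. When the order is not restricted, we can determine the exact
number.

\begin{corollary}
Every invertible operator on $\cX$ is a product of three unipotent operators, and
$2I$ is not a product of two.
\end{corollary}

\begin{proof}
Take $A=B=C=I+J_{18}\otimes I$ in Theorem \ref{invertible}(b). If $2I=U_1U_2$ with
$U_2$ unipotent, then the spectrum of $U_1$ is $\{2\}$.
\end{proof}

In the analogue of Sourour's theorem the determinant condition disappears.

\begin{corollary}\label{spectra}
Let $T\in\cBH$ be invertible and not thin, and let $\sigma_1$ and $\sigma_2$ be
non-empty compact subsets of $\CC\setminus\{0\}$. Then $T=AB$ for some operators with
$\sigma(A)=\sigma_1$ and $\sigma(B)=\sigma_2$.
\end{corollary}

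\begin{proof}
Let $N_i\in\cBH$ be normal with spectrum $\sigma_i$. The operator
$I\otimes N_i+J_{18}\otimes I$ on $\cH^{18}$ has spectrum $\sigma_i$ and degree at
least $18$. Apply Theorem \ref{invertible}(a).
\end{proof}

\section{Case of singular operators}

We close with two extensions of Theorem \ref{dmn} for non-exceptional operators on
$\cH$. The first shows that nilpotency plays no part in its second assertion.

\begin{theorem}
Let $A,B\in\cBH$ have degree at least $18$, closed ranges, and infinite-dimensional
kernels and co-kernels. A non-exceptional operator $T$ is a product of two operators
similar to $A$ and $B$ if and only if $\dim\ker T=\dim\ker T^*=\infty$.
\end{theorem}

\begin{proof}
The necessity is clear. Both $A$ and $B$ are equivalent to $P=I\oplus0$ on
$\cH\oplus\cH$. If $\dim\ker T=\dim\ker T^*=\infty$, then for some $T_1\in\cBH$ we
have
$$T\approx T_1\oplus0=P\begin{pmatrix}T_1&I\\I&0\end{pmatrix}P.$$
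The middle factor is invertible, so Theorem \ref{main} applies.
\end{proof}

For the second extension we need to know which spectra occur in an equivalence class.

\begin{lemma}\label{shift}
Let $S\in\cBH$ be neither compact nor semi-Fredholm, and let $\sigma\subset\CC$ be a
compact set containing $0$. Then $S$ is equivalent to an operator $A$ with
$\sigma(A)=\sigma$ and $d(A)\ge18$.
\end{lemma}

\begin{proof}
Passing to adjoints if necessary, we may assume that $\dim\ker S\le\dim\ker S^*$.
Then $S=V|S|$ with an isometry $V$. Put $l=\dim\ker V^*$. Rounding the non-zero
spectrum of $|S|$ up to powers of $2$ multiplies $|S|$ by an invertible operator. So
we may assume that $|S|=\diag(w_n)$. As $S$ is not semi-Fredholm, some subsequence
$(\e_j)$ of $(w_n)$ is non-increasing and tends to $0$. Fix
$\rho>\max_{z\in\sigma}|z|$.

Let $W$ be a direct sum of one bilateral and $l$ unilateral weighted shifts, with
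weights chosen as follows. Divide the basis vectors of each shift into consecutive
groups of $19$, and number all these groups by $j=1,2,\dots$. In the $j$-th group,
give the first $17$ vectors the weight $\rho$ and the $18$-th the weight $\e_j$. Use
the $19$-th vectors for the remaining $w_n$, adding weights $\rho$ if there are only
finitely many of them. Then $W\approx S\oplus\rho I\approx S$ by Lemma
\ref{basic}(b). For every bounded diagonal operator $D_0$ we have
$$\|(D_0W)^{19n}\|\le\|D_0\|^{19n}\|W\|^{18n}\e_1\cdots\e_n,$$
so $D_0W$ is quasi-nilpotent.

Let $(\lambda_j)$ be a dense sequence in $\sigma$ in which every term occurs
infinitely often. Let $D$ be the diagonal operator with entry $\lambda_j$ at the
first vector of the $j$-th group and with zeros elsewhere. Put $A=W+D$. Then
$A=(I+D')W$, where $D'$ sends the second vector of the $j$-th group to
$\lambda_j/\rho$ times the first, and sends all other basis vectors to $0$. Since
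$\|D'\|<1$, we get $A\approx S$.

For $z\notin\sigma$ the operator $A-z=(D-z)(I+(D-z)^{-1}W)$ is invertible. Replacing
every $\e_j$ by $0$ changes $A$ by a compact operator and produces a direct sum of
finite triangular matrices. Each $\lambda_j$ is an eigenvalue of infinite
multiplicity of this direct sum, so $\lambda_j\in\sigma(A)$. Thus $\sigma(A)=\sigma$.
Finally, let $p$ be monic of degree $q\le17$. In every group, the matrix entry of
$p(A)$ from the first vector to the $(q+1)$-st equals $\rho^q$. Hence $p(A)$ is not
compact.
\end{proof}

\begin{theorem}\label{singular}
Let $T\in\cBH$ be neither exceptional nor semi-Fredholm, and let $\sigma_1$ and
$\sigma_2$ be non-empty compact subsets of $\CC$. Then $T=AB$ for some operators with
$\sigma(A)=\sigma_1$ and $\sigma(B)=\sigma_2$ if and only if
$0\in\sigma_1\cup\sigma_2$.
\end{theorem}

\begin{proof}
The condition is necessary because $T$ is not invertible. Assume that it holds, and
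let $T=V|T|$ be the polar decomposition. We write $T=S_1S_2$, where $S_i=I$ if
$0\notin\sigma_i$, and $S_i$ is neither compact nor semi-Fredholm if $0\in\sigma_i$.
One of the factorizations $T\cdot I$, $I\cdot T$ and $(V|T|^{1/2})\cdot|T|^{1/2}$ has
this property. By Lemma \ref{shift} and the proof of Corollary \ref{spectra}, each
$S_i$ is equivalent to an operator with spectrum $\sigma_i$ and degree at least $18$.
Theorem \ref{main} completes the proof.
\end{proof}

The choice $\sigma_1=\sigma_2=\{0\}$ gives the first assertion of Theorem \ref{dmn}
for non-exceptional operators.

\end{document}
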